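\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\tikzset{negedge/.style={draw=red,thick},
  posedge/.style={draw=blue,dashed,thick},
  vx/.style={circle,draw=black,fill=white,inner sep=0pt,minimum size=5mm,font=\small}}
\newcommand{\drawrim}{
  \foreach \i in {1,...,5}{
    \coordinate (x\i) at ({18+72*\i}:3);
    \coordinate (o\i) at ({18+72*\i}:3.9);}
  \fill[gray!25] (x5)--(x1)--(x2)--(o2)--(o1)--(o5)--cycle;
  \fill[gray!25] (x3)--(x4)--(o4)--(o3)--cycle;
  \draw[negedge] (x1)--(x2)--(x3)--(x4)--(x5)--cycle;
  \foreach \i in {1,...,5}{
    \draw[negedge] (x\i)--(o\i);
    \node at ({18+72*\i}:4.25) {$w$};}}
\newcommand{\drawears}[3]{
  \coordinate (ea) at (barycentric cs:#1=1,#2=3,#3=3);
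  \coordinate (eb) at (barycentric cs:#1=3,#2=1,#3=3);
  \coordinate (ec) at (barycentric cs:#1=3,#2=3,#3=1);
  \draw[thin] (#1)--(ec)--(#2)--(ea)--(#3)--(eb)--cycle;
  \draw[negedge,fill=gray!25] (ea)--(eb)--(ec)--cycle;}

\title{Fractional balanced coloring and arboricity of planar graphs:\\ short proofs from the pentagonal bipyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The fractional balanced chromatic number $\chi_{fb}$ of a signed graph is the least ratio $\frac pq$ for which $p$ vertex sets, none containing a negative cycle, can cover every vertex $q$ times. If the sets may contain no cycle at all, one obtains the fractional arboricity $a_f$. Naserasr, Pham, Pujol and Zhou showed that both parameters can exceed $2$ on planar simple graphs. They obtained the lower bound $2+\frac1{41}$ on the supremum of $\chi_{fb}$ as the limit of a recursive construction, and the lower bound $2+\frac2{25}$ on the supremum of $a_f$.

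We give a short proof which uses no recursion and no enumeration of balanced sets. One parity argument on the pentagonal bipyramid yields a planar signed simple graph on $60$ vertices with $\chi_{fb}\ge 2+\frac1{40}$. The bipyramid also yields a planar graph on $47$ vertices with $a_f\ge 2+\frac3{34}$.
\end{abstract}

\section{Introduction}

Tait hoped to settle the four-color problem by finding a Hamiltonian cycle in every $3$-connected cubic planar graph. Tutte's counterexample \cite{Tutte46} grows out of a small observation: no Hamiltonian cycle of the pentagonal prism uses exactly two nonconsecutive spokes, because a pentagon has odd length. From the restrictions on Hamiltonian cycles of the prism he built the fragment that carries his name. Its dual, used by Wegner \cite{Wegner73}, has since served to refute several proposed strengthenings of the four-color theorem.

In this note we go back from Wegner's graph to the dual of the prism, the \emph{pentagonal bipyramid} $P$. It consists of a cycle $x_1x_2x_3x_4x_5$, called the \emph{rim}, and two nonadjacent vertices $s$ and $w$, each joined to the whole rim. Arguing on $P$ shortens the proofs of the known lower bounds for two fractional parameters, and improves the bounds. We begin with the two parameters.

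\subsection{Vertex arboricity}

A \emph{$(p,q)$-coloring} gives each vertex $x$ a set $c(x)$ of exactly $q$ colors out of $p$. The \emph{class} of a color is the set of vertices that receive it. The \emph{fractional arboricity} $a_f(G)$ is the minimum of $\frac pq$ over the $(p,q)$-colorings of $G$ in which every class induces a forest.

Bonamy, Kardo\v{s}, Kelly and Postle \cite{BKKP20} conjectured that $a_f(G)\le2$ for every planar graph $G$. This would have implied the conjecture of Albertson and Berman \cite{AB79} that a planar graph has an induced forest on at least half of its vertices. Naserasr, Pham, Pujol and Zhou \cite{NPPZ25} refuted the fractional conjecture with a graph satisfying $a_f=\frac{52}{25}$. The Albertson--Berman conjecture was then refuted by Jung \cite{Jung26} and by Makarov \cite{Makarov26}, using a gadget derived from the icosahedron. Cames van Batenburg, Goedgebeur and Jooken \cite{CGJ26} lowered the proportion of vertices in a largest induced forest to $\frac{25}{52}$, which again gives $a_f\geq\frac{52}{25}$.

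\subsection{Balanced coloring}

In a \emph{signed graph} $\widehat G$ every edge is positive or negative, and the sign of a cycle is the product of the signs of its edges. \emph{Switching} at a vertex reverses the signs of the edges at that vertex, and leaves the sign of every cycle unchanged. A vertex set is \emph{balanced} if the subgraph it induces has no negative cycle, and a $(p,q)$-coloring is \emph{balanced} if all its classes are. The \emph{fractional balanced chromatic number} $\chi_{fb}(\widehat G)$ is the minimum of $\frac pq$ over the balanced $(p,q)$-colorings. Clearly $\chi_{fb}(\widehat G)\le a_f(G)$. Since a balanced set may contain cycles, the results on forests quoted above give no lower bound on $\chi_{fb}$.

Kardo\v{s} and Narboni \cite{KN21} found a planar signed simple graph that cannot be covered by two balanced sets, disproving a conjecture of M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera \cite{MRS16}; see also \cite{NP22}. The main theorem of \cite{NPPZ25} is that $\chi_{fb}$ can also exceed $2$, and that its supremum over planar signed simple graphs is at least $\frac{83}{41}$. To prove this bound, the authors list the maximal balanced sets of a signed Wegner graph that contain a given edge. They then minimize, over all plane signed graphs, the number of colors that can be absent from a negative outer triangle, and bound this quantity in terms of itself. The value $\frac{83}{41}$ is the limit along an infinite sequence of nested graphs.

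In Section~\ref{sec:signed} we prove this theorem by exhibiting one graph with $\chi_{fb}\ge\frac{81}{40}>\frac{83}{41}$. The list of balanced sets is replaced by a parity argument on $P$. A second use of the same argument replaces the extremal quantity and the infinite sequence. In Section~\ref{sec:forest} we exhibit a planar graph with $a_f\ge\frac{71}{34}>\frac{52}{25}$. We do not revisit the matching colorings that \cite{NPPZ25} gives for its own examples.

The proofs are self-contained, but several ingredients are borrowed. Lemma~\ref{lem:mark} and the filling of a positive face by an octahedron are taken from \cite{NPPZ25}, and our graph $\widehat W$ is, up to switching, the gadget of that paper. Lemmas~\ref{lem:parity} and~\ref{lem:split} are signed, dual versions of Tutte's passage from the prism to his fragment. Attaching two gadgets to $P$ imitates the Barnette--Bos\'ak--Lederberg graph, which is a pentagonal prism carrying two Tutte fragments (see \cite{HM88}); such graphs were already considered for integral signed coloring in \cite{KN21}. What we add is the fractional count on this configuration, which makes the recursion unnecessary, and the count of Section~\ref{sec:forest}.

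\section{Example of a planar signed graph satisfying $\chi_{fb}(\widehat G)\ge 2+\frac1{40}$}\label{sec:signed}

A set \emph{misses} a subgraph if it contains none of its vertices, and a color misses a subgraph if its class does. We use two operations.

\medskip
\noindent\textbf{Ears.} An \emph{ear} on an edge $xy$ is a new vertex joined to $x$ and $y$, with signs chosen so that the resulting triangle is negative. A balanced set containing $x$ and $y$ cannot contain the ear.

\medskip
\noindent\textbf{Marked triangles.} To \emph{mark} a facial triangle with three negative edges is to put a new vertex in the face and join it to the triangle by three negative edges.

\begin{lemma}\label{lem:mark}
In a balanced $(p,q)$-coloring, at most $2p-4q$ colors miss any given marked triangle.
\end{lemma}

\begin{proof}
The triangle lies in a $K_4$ whose four triangles are negative. Every color appears at most twice on this $K_4$, and each of the $m$ colors missing the marked triangle appears at most once. Hence $4q\le 2p-m$.
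\end{proof}

Sign the bipyramid $P$ so that $sx_2$ and $sx_3$ are positive and all other edges are negative. The positive faces are then $sx_1x_2$ and $sx_3x_4$. Inside each of these two faces, put an ear on each of the three sides, join the three ears to one another by negative edges, and mark the triangle they form. Mark also $wx_1x_2$, $wx_3x_4$ and $wx_5x_1$. The result is a plane signed graph $\widehat H$ with five marked triangles (Figure~\ref{fig}, left). We call the two remaining rim edges, $x_2x_3$ and $x_4x_5$, \emph{special}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
  \drawrim
  \coordinate (s) at (0,0);
  \drawears{s}{x1}{x2}
  \drawears{s}{x3}{x4}
  \draw[negedge] (s)--(x1) (s)--(x4) (s)--(x5);
  \draw[posedge] (s)--(x2) (s)--(x3);
  \foreach \i in {1,...,5}{\node[vx] at (x\i) {$x_{\i}$};}
  \node[vx] at (s) {$s$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.75]
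  \drawrim
  \coordinate (u) at (0,.8);
  \coordinate (v) at (0,-.5);
  \coordinate (z) at (-1.3,-.3);
  \coordinate (t) at (1.3,-.3);
  \drawears{u}{x1}{x2}
  \drawears{v}{x3}{x4}
  \draw[negedge,fill=gray!25] (z)--(x2)--(x3)--cycle;
  \draw[negedge,fill=gray!25] (t)--(x4)--(x5)--cycle;
  \draw[thin] (u)--(z)--(v)--(t)--cycle;
  \draw[negedge] (u)--(x1) (v)--(x4) (u)--(x5);
  \draw[posedge] (u)--(x2) (v)--(x3) (u)--(v);
  \foreach \i in {1,...,5}{\node[vx] at (x\i) {$x_{\i}$};}
  \foreach \n in {u,v,z,t}{\node[vx] at (\n) {$\n$};}
\end{tikzpicture}
\caption{The signed graphs $\widehat H$ and $\widehat W$. The five outward edges meet at $w$. Red edges are negative, dashed blue edges are positive, and thin edges attach ears. Marked triangles are shaded, and the vertices inside them are not drawn.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:parity}
Every balanced set of $\widehat H$ that contains $s$ misses one of the five marked triangles or one of the two special edges.
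\end{lemma}

\begin{proof}
Suppose that a balanced set $B$ contains $s$ and meets all seven. Take $x\in B\cap\{x_2,x_3\}$ and $y\in B\cap\{x_4,x_5\}$. The cycle $sxwy$ has three negative edges, so $w\notin B$. Each rim edge is special or forms a marked triangle with $w$, so $B$ meets every rim edge. As the rim is odd, $B$ contains two consecutive rim vertices. With $s$ they form a triangle, which must be positive, and is therefore $sx_1x_2$ or $sx_3x_4$. But then $B$ contains none of the three ears inside this triangle, and so misses a marked triangle.
\end{proof}

Now split the vertex $s$ of $\widehat H$ into two vertices $u$ and $v$ joined by a positive edge. The vertex $v$ takes the edges from $s$ to $x_3$, to $x_4$ and to the two ears between them, and $u$ takes the other edges at $s$. All signs are kept. The faces $sx_2x_3$ and $sx_5x_4$ become quadrilaterals $ux_2x_3v$ and $ux_5x_4v$. Put an ear $z$ on $uv$ in the first and an ear $t$ on $uv$ in the second. Add negative edges $zx_2,zx_3,tx_4,tx_5$, and mark $zx_2x_3$ and $tx_4x_5$. The result is a plane signed graph $\widehat W$ with seven marked triangles (Figure~\ref{fig}, right).

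\begin{lemma}\label{lem:split}
Every balanced set of $\widehat W$ that contains $u$ and $v$ misses one of the seven marked triangles.
\end{lemma}

\begin{proof}
Let $B$ be such a set, and let $B'$ consist of $s$ and the vertices of $\widehat H-s$ that lie in $B$. Every cycle of $\widehat H$ within $B'$ gives a cycle of $\widehat W$ within $B$ of the same sign, on inserting the positive edge $uv$ if necessary. So $B'$ is balanced, and by Lemma~\ref{lem:parity} the set $B$ misses one of the five old marked triangles, or $x_2x_3$, or $x_4x_5$. In the last two cases it misses $zx_2x_3$ or $tx_4x_5$, since the ears $z$ and $t$ are not in $B$.
\end{proof}

\begin{theorem}\label{thm:signed}
There is a planar signed simple graph $\widehat G$ on $60$ vertices with $\chi_{fb}(\widehat G)\ge\frac{81}{40}=2+\frac1{40}$.
\end{theorem}

\begin{proof}
Take $\widehat H$ and two copies of $\widehat W$, each switched at $v$ so that $uv$ is negative. Identify the edge $uv$ of one copy with the first special edge of $\widehat H$, and that of the other copy with the second. Gluing two planar simple graphs along an edge gives a planar simple graph. Since $\widehat H$ has $18$ vertices and $\widehat W$ has $23$, the resulting graph $\widehat G$ has $18+2\cdot21=60$.

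Let $c$ be a balanced $(p,q)$-coloring of $\widehat G$, and put $\delta=2p-4q$. By Lemmas~\ref{lem:split} and~\ref{lem:mark}, the ends of a special edge $xy$ of $\widehat H$ have at most $7\delta$ common colors. The number of colors missing $xy$ is therefore
\[
p-2q+|c(x)\cap c(y)|\le \tfrac12\delta+7\delta=\tfrac{15}{2}\delta .
\]
By Lemma~\ref{lem:parity}, each of the $q$ colors of $s$ misses one of the five marked triangles of $\widehat H$ or one of its two special edges. Hence
\[
q\le 5\delta+2\cdot\tfrac{15}{2}\delta=20\delta=40p-80q,
\]
that is, $\frac pq\ge\frac{81}{40}$.
\end{proof}

\begin{remark}
The gain comes from the graph to which the gadgets are attached. Six copies of $\widehat W$ on the edges of $K_4$ give only $\frac{172}{85}$, and it is shown in \cite{NPPZ25} that, starting from a negative triangle, no iteration of the two operations used there goes beyond $\frac{83}{41}$. On $\widehat H$, two copies suffice.
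\end{remark}

\section{Improving the lower bound on $a_f$}\label{sec:forest}

Theorem~\ref{thm:signed} already gives a planar graph with $a_f>2$. For forests we can do better by counting vertices directly. Let $W_0$ be the unsigned subgraph of $\widehat W$ induced by the ten vertices $u,v,z,t,w,x_1,\dots,x_5$. This is Wegner's graph. Its vertices $x_1,z,t$ have degree $4$, and the other seven have degree at least $5$. Deleting $z$ and $t$ and contracting $uv$ turns it into $P$. Part (ii) of the next lemma appears in \cite{NPPZ25}, where it is obtained by case analysis.

\begin{lemma}\label{lem:forest}
\leavevmode
\begin{itemize}
\item[(i)] An induced forest of $P$ either has at most three vertices or is a path on four rim vertices.
\item[(ii)] An induced forest of $W_0$ has at most five vertices, and at most four if it contains $u$ and $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A forest containing both $s$ and $w$ has at most one rim vertex. If it contains exactly one of them, its rim vertices are pairwise nonadjacent, so there are at most two. Any other forest is induced by a proper subset of the rim.

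(ii) Any six vertices of $W_0$ have degree sum at least $3\cdot4+3\cdot5=27$. If they induced a forest, at least $27-2\cdot5=17$ edges would join them to the other four vertices. But a bipartite planar simple graph on ten vertices has at most $16$ edges. Finally, a forest containing $u$ and $v$ contains neither $z$ nor $t$. Contracting $uv$ turns it into an induced forest of $P$ containing $s$, which has at most three vertices by (i).
\end{proof}

\begin{theorem}\label{thm:forest}
There is a planar graph $G$ on $47$ vertices with $a_f(G)\ge\frac{71}{34}=2+\frac3{34}$.
\end{theorem}

\begin{proof}
Glue a copy of $W_0$, along $uv$, to each of the five rim edges of $P$. This gives a planar graph $G$ on $7+5\cdot8=47$ vertices. Let $c$ be a $(p,q)$-coloring of $G$ whose classes induce forests, and let $k$ be the number of colors that appear on four vertices of $P$. By Lemma~\ref{lem:forest}(i) we have $7q\le3p+k$, and each of these $k$ colors appears on both ends of three rim edges.

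In each copy of $W_0$, Lemma~\ref{lem:forest}(ii) gives $10q\le5p-|c(u)\cap c(v)|$. So the ends of a rim edge of $P$ have at most $5p-10q$ common colors. Summing over the five rim edges, we get
\[
3(7q-3p)\le 3k\le5(5p-10q),
\]
that is, $\frac pq\ge\frac{71}{34}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:forest} concerns the fractional parameter only. Its proof gives the vertices unequal weights, so it does not improve the ratio $\frac{25}{52}$ obtained in \cite{CGJ26} for the order of a largest induced forest.
\end{remark}

\end{document}
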